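\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{mathpartir}
\usepackage{stmaryrd}

\newcommand\cas[3]{#1[#2\backslash#3]}
\newcommand\iv{\mathbin{..}}
\newcommand\ok{~\mathrm{ok}}
\newcommand\low{\mathrm{low}}
\newcommand\J{\mathcal{J}}
\newcommand\E{\mathcal{E}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\Fi{F^\omega_{..}}
\newcommand\letin[3]{\mathsf{let}~#1=#2~\mathsf{in}~#3}
\newcommand\rn[1]{\textsc{#1}}

\nolinenumbers
\title{Type safety of higher-order subtyping with dependent object types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pure Subtype Systems (PSS) and the calculus of Dependent Object Types (DOT) were both
designed as foundations for extensible modules. PSS has type operators with bounded
parameters, and DOT has recursive objects with bounded type members. A language such as
Scala needs both, but the published safety proofs for DOT do not cover type operators, and
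the combined theory has been left open.

We prove type safety for HDOT, an extension of DOT with higher-kinded type members,
contravariant dependent kinds, F-bounded parameters, unions, and the non-normalising
operators of PSS. Type members may have arbitrary bounds. The bounds of an operator
parameter, however, must be shown consistent before they are assumed. This condition cannot
be dropped: with the subkinding rule of Stucki and Giarrusso's $\Fi$, Curry's paradox can be
carried out inside a subtyping derivation, and a closed well-typed program gets stuck. A
variant of the paradox refutes the conjecture of Rompf and Amin that their restrictions on
recursive subtyping in DOT can be lifted.
\end{abstract}

\section{Introduction}

Hutchins introduced Pure Subtype Systems (PSS) as a basis for modules with virtual types
and deep mixin composition \cite{HutThesis,Hut10}. In PSS, bounded operators are compared
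pointwise and need not normalise. The usual way of eliminating transitivity from
higher-order subtyping \cite{PS97,CG03} is therefore unavailable. Pasquale and
Garc\'ia-P\'erez \cite{PG26} eliminate transitivity for a machine-based variant, MPSS, and
derive its type safety from a conjecture. Their calculus has functions only. For modules
they point to the calculus of Dependent Object Types (DOT) \cite{AGORS16,RA16}, the
foundation of Scala~3, which shares the goals of PSS.

DOT has the opposite limitation. It has recursive modules and several proofs of type safety,
but it has no type operators, and encoding them proved inadequate for Scala \cite{OMP16}.
Stucki and Giarrusso \cite{SG21} designed the calculus $\Fi$ to model Scala's operators with
lower and upper bounds. They prove it safe by normalising types, omit type members, and leave
the combination of higher-kinded and path-dependent types as future work. Both lines of work
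thus lead to one question: \emph{is higher-order subtyping safe in the presence of recursive
modules with bounded type members?}

We show that the answer is no for the direct combination of the known rules, and we give a
combination for which the answer is yes.

The difficulty appears in the following two rules. Here $L\iv U$ is the kind of the types
between $L$ and $U$, and $\Pi(X{:}J)K$ is a kind of operators.
\begin{mathpar}
\inferrule{\Gamma,X{:}L\iv U\vdash K\le K'}
          {\Gamma\vdash\Pi(X{:}L\iv U)K\le\Pi(X{:}L\iv U)K'}

\inferrule{\Gamma\vdash T:\Pi(X{:}L\iv U)K\\\Gamma\vdash S:L\iv U}
          {\Gamma\vdash T\,S:\cas{K}{X}{S}}
\end{mathpar}
By transitivity, the premise of the first rule may use $L\le U$. The second rule supplies a
proof of that inequality. The two rules therefore introduce and eliminate an implication
between subtyping statements. A recursive object can define $L$ and $U$ so that $L\le U$
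says ``if $L\le U$ then $\top\le\bot$''. This is Curry's paradox. In a term it would only
cause divergence, but a subtyping derivation is never executed, so the program continues and
gets stuck.

Our calculus, Higher-order DOT (HDOT), asks for a proof of $L\le U$ before an operator
parameter of kind $L\iv U$ is assumed. The proof is trivial for the upper bounds of PSS. No
such condition is placed on the type members of a term variable, which may have absurd
bounds as in DOT.

The contributions are as follows.
\begin{itemize}
\item We define HDOT. It contains every typing and subtyping rule of the DOT calculus of
  \cite{AGORS16}, and the bounded operators of PSS are definable in it
  (Proposition~\ref{prop:pss}).
\item We show that three natural stronger rules are unsafe (Theorem~\ref{thm:unsafe}). Two
  come from $\Fi$. The third needs no operators and refutes a conjecture of \cite{RA16}.
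\item We prove that HDOT is type-safe (Theorem~\ref{thm:safety}). The proof combines a
  step-indexed model for terms with an inductive subtyping relation at each index. It uses
  neither normalisation nor commutation of reductions.
\end{itemize}

Section~\ref{sec:hdot} presents HDOT and Section~\ref{sec:unsafe} the unsafe rules.
Section~\ref{sec:model} builds the model, from which Section~\ref{sec:safety} obtains type
safety. Sections~\ref{sec:related} to~\ref{sec:conclusion} cover related work, open
questions and conclusions. Complete proofs are in the appendix.

\section{Higher-order dependent object types}
\label{sec:hdot}

We use $x,y,z$ for term variables, $X,Y,Z,F$ for type variables, $a$ for field labels and
$A,P,Q$ for type labels. Types, kinds, terms, definitions and contexts are given by
\[
\begin{array}{rcl}
L,R,S,T,U&::=&X\mid\top\mid\bot\mid S\wedge T\mid S\vee T\mid\lambda X.T\mid S\,T\\
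&\mid&x.A\mid\{A:K\}\mid\{a:T\}\mid\forall(x{:}S)T\mid\mu(x{:}T)\\
J,K&::=&L\iv U\mid\Pi(X{:}J)K\\
t,u&::=&x\mid\lambda(x{:}S)t\mid\nu(x{:}T)d\mid x\,y\mid x.a\mid\letin{x}{t}{u}\\
d&::=&\{a=t\}\mid\{A=T\}\mid d\wedge d'\\
\Gamma&::=&\varepsilon\mid\Gamma,x{:}T\mid\Gamma,X{:}J
\end{array}
\]
The term $\nu(x{:}T)d$ is an object with self variable $x$, whose definitions $d$ have
distinct labels. The type $\mu(x{:}T)$ is a recursive self type. In $\Pi(X{:}J)K$ the
variable $X$ is bound in both $J$ and $K$, so parameters may be F-bounded. Likewise, a binding
in a context may mention its own variable. We abbreviate $\bot\iv\top$ to $*$.

We identify expressions up to renaming of bound variables and write $\cas{T}{X}{S}$ for
capture-avoiding substitution. Contexts bind distinct variables, and all judgements are well
scoped. There is no other formation condition. In particular, as in PSS, operators are
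themselves subtypes of $\top$ and may be applied to themselves.

\begin{figure}[t]
\small
\textsf{\textbf{Subtyping}}\hfill\boxed{\Gamma\vdash S\le T}
\begin{mathpar}
\inferrule*[right=S-Rfl]{ }{\Gamma\vdash T\le T}

\inferrule*[right=S-Trs]{\Gamma\vdash S\le T\\\Gamma\vdash T\le U}{\Gamma\vdash S\le U}

\inferrule*[right=S-Top]{ }{\Gamma\vdash T\le\top}

\inferrule*[right=S-Bot]{ }{\Gamma\vdash\bot\le T}

\inferrule*[right=S-An1]{ }{\Gamma\vdash T_1\wedge T_2\le T_i}

\inferrule*[right=S-An2]{\Gamma\vdash S\le T_1\\\Gamma\vdash S\le T_2}
  {\Gamma\vdash S\le T_1\wedge T_2}

\inferrule*[right=S-Or1]{ }{\Gamma\vdash T_i\le T_1\vee T_2}

\inferrule*[right=S-Or2]{\Gamma\vdash T_1\le S\\\Gamma\vdash T_2\le S}
  {\Gamma\vdash T_1\vee T_2\le S}

\inferrule*[right=S-Fld]{\Gamma\vdash S\le T}{\Gamma\vdash\{a:S\}\le\{a:T\}}

\inferrule*[right=S-Typ]{\Gamma\vdash K\le K'}{\Gamma\vdash\{A:K\}\le\{A:K'\}}

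\inferrule*[right=S-Bet]{ }{\Gamma\vdash(\lambda X.T)\,S\equiv\cas{T}{X}{S}}

\inferrule*[right=S-Eta]{X\text{ not free in }T}
  {\Gamma\vdash\lambda X.T\,X\equiv T\wedge\lambda X.\top}

\inferrule*[right=S-Fun]{\Gamma,X{:}*\vdash S\le T}{\Gamma\vdash\lambda X.S\le\lambda X.T}

\inferrule*[right=S-App]{\Gamma\vdash T\le T'\\\Gamma\vdash S\equiv S'}
  {\Gamma\vdash T\,S\le T'\,S'}
\end{mathpar}
\textsf{\textbf{Kinding}}\hfill\boxed{\Gamma\vdash T:K}
\begin{mathpar}
\inferrule*[right=K-Var]{X{:}J\in\Gamma}{\Gamma\vdash X:J}

\inferrule*[right=K-Int]{\Gamma\vdash L\le T\le U}{\Gamma\vdash T:L\iv U}

\inferrule*[right=K-Bnd]{\Gamma\vdash T:L\iv U}{\Gamma\vdash L\le T\le U}

\inferrule*[right=K-Sub]{\Gamma\vdash T:K\\\Gamma\vdash K\le K'}{\Gamma\vdash T:K'}

\inferrule*[right=K-Rep]{\Gamma\vdash S\equiv S'\\\Gamma\vdash\cas{(T:K)}{Z}{S}}
  {\Gamma\vdash\cas{(T:K)}{Z}{S'}}

\inferrule*[right=K-Fun]{\boxed{\Gamma,X{:}*\vdash J\ok}\\\Gamma,X{:}J\vdash T\,X:K}
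  {\Gamma\vdash T:\Pi(X{:}J)K}

\inferrule*[right=K-App]{\Gamma\vdash T:\Pi(X{:}J)K\\\Gamma\vdash S:\cas{J}{X}{S}}
  {\Gamma\vdash T\,S:\cas{K}{X}{S}}
\end{mathpar}
\textsf{\textbf{Subkinding and consistency}}\hfill
\boxed{\Gamma\vdash K\le K'}\ \boxed{\Gamma\vdash K\ok}
\begin{mathpar}
\inferrule*[right=Sk-Int]{\Gamma\vdash L'\le L\\\Gamma\vdash U\le U'}
  {\Gamma\vdash L\iv U\le L'\iv U'}

\inferrule*[right=Sk-Sng]{\Gamma\vdash T:K}{\Gamma\vdash T\iv T\le K}

\inferrule*[right=Sk-Fun]
  {\boxed{\Gamma,X{:}*\vdash J'\ok}\\\Gamma,X{:}J'\vdash X:J\\\Gamma,X{:}J'\vdash K\le K'}
  {\Gamma\vdash\Pi(X{:}J)K\le\Pi(X{:}J')K'}

\inferrule*[right=Ok-Int]{\Gamma\vdash L\le U}{\Gamma\vdash L\iv U\ok}

\inferrule*[right=Ok-Fun]{\boxed{\Gamma,X{:}*\vdash J\ok}\\\Gamma,X{:}J\vdash K\ok}
  {\Gamma\vdash\Pi(X{:}J)K\ok}
\end{mathpar}
\caption{Static rules of HDOT}
\label{fig:static}
\end{figure}

\begin{figure}[t]
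\small
\textsf{\textbf{Dependent types}}
\begin{mathpar}
\inferrule*[right=K-Sel]{\Gamma\vdash x:\{A:K\}}{\Gamma\vdash x.A:K}

\inferrule*[right=S-Rec]{\Gamma,x{:}\top\vdash S\le T}{\Gamma\vdash\mu(x{:}S)\le\mu(x{:}T)}

\inferrule*[right=S-All]{\Gamma\vdash S'\le S\\\Gamma,x{:}S'\vdash T\le T'}
  {\Gamma\vdash\forall(x{:}S)T\le\forall(x{:}S')T'}
\end{mathpar}
\textsf{\textbf{Typing}}\hfill\boxed{\Gamma\vdash t:T}\ \boxed{\Gamma\vdash d:T}
\begin{mathpar}
\inferrule*[right=T-Var]{x{:}T\in\Gamma}{\Gamma\vdash x:T}

\inferrule*[right=T-Pck]{\Gamma\vdash x:\cas{T}{z}{x}}{\Gamma\vdash x:\mu(z{:}T)}

\inferrule*[right=T-Unp]{\Gamma\vdash x:\mu(z{:}T)}{\Gamma\vdash x:\cas{T}{z}{x}}

\inferrule*[right=T-And]{\Gamma\vdash x:S\\\Gamma\vdash x:T}{\Gamma\vdash x:S\wedge T}

\inferrule*[right=T-Sub]{\Gamma\vdash t:S\\\Gamma\vdash S\le T}{\Gamma\vdash t:T}

\inferrule*[right=T-Fun]{\Gamma,x{:}S\vdash t:T}
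  {\Gamma\vdash\lambda(x{:}S)t:\forall(x{:}S)T}

\inferrule*[right=T-App]{\Gamma\vdash x:\forall(z{:}S)T\\\Gamma\vdash y:S}
  {\Gamma\vdash x\,y:\cas{T}{z}{y}}

\inferrule*[right=T-New]{\Gamma,x{:}T\vdash d:T}{\Gamma\vdash\nu(x{:}T)d:\mu(x{:}T)}

\inferrule*[right=T-Fld]{\Gamma\vdash x:\{a:T\}}{\Gamma\vdash x.a:T}

\inferrule*[right=T-Let]{\Gamma\vdash t:T\\\Gamma,x{:}T\vdash u:U\\x\text{ not free in }U}
  {\Gamma\vdash\letin{x}{t}{u}:U}

\inferrule{ }{\Gamma\vdash\{A=T\}:\{A:T\iv T\}}

\inferrule{\Gamma\vdash t:T}{\Gamma\vdash\{a=t\}:\{a:T\}}

\inferrule{\Gamma\vdash d:T\\\Gamma\vdash d':T'}{\Gamma\vdash d\wedge d':T\wedge T'}
\end{mathpar}
\caption{Rules of HDOT that involve term variables}
\label{fig:typing}
\end{figure}

Figures~\ref{fig:static} and~\ref{fig:typing} give the rules. The notation $S\equiv T$ stands
for the two judgements $S\le T$ and $T\le S$, and $L\le T\le U$ also stands for two
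judgements. We let $\J$ range over the four forms $S\le T$, $T:K$, $K\le K'$ and $K\ok$. The
boxed premises are the consistency condition. They concern only the domain of an operator
kind. Its result, like the kind of a type member, may be absurd.

The rules of \cite{AGORS16} for bounds and type selection follow from \rn{S-Typ} with
\rn{Sk-Int}, and from \rn{K-Sel} with \rn{K-Bnd}. Its other rules appear unchanged.

As an example, take an object with self variable $z$ that defines
$A=\lambda X.\{\mathit{get}:X\}$ and $P=\lambda X.\lambda Y.z.A\,X$. A variable bound to it
can be given the abstract type
\[
\mu\big(z:\{A:\Pi(X{:}\bot\iv U)\,\bot\iv\{\mathit{get}:X\}\}\wedge
\{P:\Pi(X{:}*)\Pi(Y{:}X\iv\top)\,(z.A\,X)\iv(z.A\,Y)\}\big).
\]
Clients see an abstract operator $z.A$ with a bounded parameter and an upper bound. The
member $P$ tells them that this operator is covariant. Higher-kinded polymorphism is
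expressed as in DOT, by types of the form $\forall(x{:}\{A:K\})T$.

The bounded abstraction of PSS is defined by
$\lambda X{\le}S.T=\lambda X.\cas{T}{X}{X\wedge S}$, where $X$ is not free in $S$. This is
Mitchell's encoding of bounds by intersections, as reported by Pierce \cite{Pie97}.

\begin{proposition}[Bounded operators]
\label{prop:pss}
The following rules are admissible.
\begin{mathpar}
\inferrule{\Gamma\vdash R\le S}{\Gamma\vdash(\lambda X{\le}S.T)\,R\equiv\cas{T}{X}{R}}

\inferrule{\Gamma\vdash S\equiv S'\\\Gamma,X{:}\bot\iv S\vdash T\le T'}
  {\Gamma\vdash\lambda X{\le}S.T\le\lambda X{\le}S'.T'}
\end{mathpar}
\end{proposition}

We evaluate terms by substitution. A \emph{value} $v,w$ is a closed term of the form
$\lambda(x{:}S)t$ or $\nu(x{:}T)d$. At run time, a value may stand wherever a term variable
is used, in terms as well as in types. If $v=\nu(x{:}T)d$ and $d$ contains $\{a=t\}$ or
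$\{A=S\}$, we write $v(a)=\cas{t}{x}{v}$ or $v(A)=\cas{S}{x}{v}$ respectively. Otherwise
$v(a)$ and $v(A)$ are undefined.

\medskip\noindent
\textsf{\textbf{Evaluation}}\hfill\boxed{t\mapsto t'}
\begin{mathpar}
(\lambda(x{:}S)t)\,v\mapsto\cas{t}{x}{v}

v.a\mapsto v(a)

\letin{x}{v}{u}\mapsto\cas{u}{x}{v}

\inferrule{t\mapsto t'}{\letin{x}{t}{u}\mapsto\letin{x}{t'}{u}}
\end{mathpar}
Evaluation is deterministic. A closed term is \emph{stuck} if it is irreducible and is not a
value.

\section{Three unsafe rules}
\label{sec:unsafe}

HDOT is weaker than one might expect in three places. We consider the stronger rules in turn.

\begin{enumerate}
\item \emph{Unrestricted subkinding.} Remove the boxed premise from \rn{Sk-Fun}. There is no
  such premise in $\Fi$.

\item \emph{Unrestricted recursive subtyping.} Replace $x{:}\top$ by $x{:}S$ in \rn{S-Rec}.
  Rompf and Amin \cite{RA16} prove this rule safe in a calculus whose type selections may use
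  neither \rn{T-Pck} nor bindings later than the selected variable. They conjecture that
  these restrictions can be lifted without losing safety.

\item \emph{Equality of operators at a kind.} In $\Fi$, operators that agree on a domain $J$
  are interchangeable in any type that is well kinded under $F:\Pi(X{:}J)*$. The
  corresponding rule here concludes $\Gamma\vdash\cas{T}{F}{S}\equiv\cas{T}{F}{S'}$ from three
  premises. The first two are $\Gamma,X{:}*\vdash J\ok$ and
  $\Gamma,X{:}J\vdash S\,X\equiv S'\,X$. The third is that $F$ occurs in $T$ only in
  applications $F\,R$ for which $R:\cas{J}{X}{R}$ holds in the context of the occurrence. As
  usual, the body of $\mu(y{:}U)$ is checked under $y{:}U$.
\end{enumerate}

\begin{theorem}[Unsafe extensions]
\label{thm:unsafe}
Each of the three extensions, on its own, assigns a type to a closed term that evaluates to a
stuck term. The second does so already when its rule is added to the DOT calculus of
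\cite{AGORS16}.
\end{theorem}

All three programs have the form $\letin{z}{\nu(z{:}D)d}{z\,z}$, where $d$ defines three
type members and no fields. For the first extension,
\[
\begin{array}{rcl}
d&=&\{P=\{A:\Pi(X{:}z.P\iv z.Q)\,\top\iv\top\}\}\\
&\wedge&\{Q=\{A:\Pi(X{:}z.P\iv z.Q)\,\top\iv\bot\}\}\ \wedge\ \{A=\lambda X.\top\}.
\end{array}
\]
Here $z.P\le z.Q$ is the Curry sentence of the introduction. The example is simply kinded:
$P$ and $Q$ are proper types and $A$ is a unary operator. A conventional kinding discipline
would therefore not exclude it.

\section{A model of subtyping}
\label{sec:model}

The direct interpretation of $\{A:L\iv U\}$ compares the set of values of $v(A)$ with those of
$L$ and $U$. That definition is circular and not monotone. We instead ask for a
\emph{derivation} of $v(A):L\iv U$ in an auxiliary system, where selections are unfolded to
their definitions. We then prove that these derivations imply inclusion.

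A \emph{world} $\Delta,\Omega$ is a context of type variables only, whose kinds may contain
values. An \emph{$\Omega$-type} is a run-time type whose free variables are bound in $\Omega$.
A \emph{stack} $\pi$ is a finite list of $\Omega$-types, and $T\pi$ is $T$ applied to the
elements of $\pi$ in order. By recursion on $n\in\mathbb N$ we make the following three
definitions, in this order.

\paragraph*{Tight judgements}
The relation $\Delta\vdash_n\J$ is the least one closed under the rules of
Figure~\ref{fig:static}, with worlds as contexts, and the three rules below. We write
$\sigma:\Delta\to_n\Omega$ when $\sigma$ maps the variables of $\Delta$ to $\Omega$-types and
$\Omega\vdash_nX\sigma:J\sigma$ for each $X{:}J\in\Delta$.
\begin{description}
\item[\rn{R-Sel}.] If $v(A)$ is defined, then $\Delta\vdash_nv.A\equiv v(A)$.
\item[\rn{R-Rec}.] If $\Delta\vdash_n\cas{S}{x}{v}\le\cas{T}{x}{v}$ for all values $v$, then
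  $\Delta\vdash_n\mu(x{:}S)\le\mu(x{:}T)$.
\item[\rn{R-All}.] Suppose that for all $k<n$ and $\tau:\Delta\to_k\varepsilon$ we have
  $\varepsilon\vdash_kS'\tau\le S\tau$, and
  $\varepsilon\vdash_k\cas{T\tau}{x}{w}\le\cas{T'\tau}{x}{w}$ for all $w\in\sem{S'\tau}_k$.
  Then $\Delta\vdash_n\forall(x{:}S)T\le\forall(x{:}S')T'$.
\end{description}
Tight derivations are well-founded trees that may branch infinitely. The condition of
\rn{R-All} refers only to smaller indices.

\paragraph*{Values}
Let $\low(L\iv U)=L$ and $\low(\Pi(X{:}J)K)=\lambda X.\low(K)$. The \emph{head steps} in
$\Omega$ are
\[
(\lambda X.T)\,S\,\pi\leadsto\cas{T}{X}{S}\,\pi,\qquad
w.A\,\pi\leadsto w(A)\,\pi,\qquad
X\,\pi\leadsto\low(J)\,\pi\quad(X{:}J\in\Omega).
\]
The sets $\sem T^\Omega_n$, indexed by $\Omega$-types, form the least family closed under the
following clauses. We omit the superscript when $\Omega=\varepsilon$.
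\[
\begin{array}{lcl}
v\in\sem{\top\pi}^\Omega_n&&\text{always}\\
v\in\sem{(S\wedge T)\pi}^\Omega_n&\text{if}&
  v\in\sem{S\pi}^\Omega_n\text{ and }v\in\sem{T\pi}^\Omega_n\\
v\in\sem{(S\vee T)\pi}^\Omega_n&\text{if}&
  v\in\sem{S\pi}^\Omega_n\text{ or }v\in\sem{T\pi}^\Omega_n\\
v\in\sem{T}^\Omega_n&\text{if}&T\leadsto T'\text{ and }v\in\sem{T'}^\Omega_n\\
v\in\sem{\mu(x{:}T)}^\Omega_n&\text{if}&v\in\sem{\cas{T}{x}{v}}^\Omega_n\\
v\in\sem{\{A:K\}}^\Omega_n&\text{if}&v(A)\text{ is defined and }\Omega\vdash_nv(A):K\\
v\in\sem{\{a:T\}}^\Omega_n&\text{if}&v(a)\text{ is defined, and }v(a)\in\E_k(T\tau)\\
&&\text{for all }k<n\text{ and }\tau:\Omega\to_k\varepsilon\\
v\in\sem{\forall(x{:}S)T}^\Omega_n&\text{if}&v=\lambda(x{:}R)t,\text{ and }
  \cas{t}{x}{w}\in\E_k(\cas{T\tau}{x}{w})\\
&&\text{for all }k<n,\ \tau:\Omega\to_k\varepsilon\text{ and }w\in\sem{S\tau}_k
\end{array}
\]
A type matches at most one clause, so each clause can be inverted. A type that matches none
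has no values. Examples are $\bot\pi$, an unapplied operator, and a member, field, function
or $\mu$ type applied to a non-empty stack.

\paragraph*{Terms}
For closed $T$, the set $\E_n(T)$ consists of the closed terms $t$ with the following
property: if $t\mapsto^jt'$ with $j\le n$ and $t'$ is irreducible, then $t'$ is a value in
$\sem T_{n-j}$. This completes the recursion.

\paragraph*{Truth}
Fix $n$ and $\Omega$. Write $S\sqsubseteq T$ if
$\sem{S\pi}^\Omega_n\subseteq\sem{T\pi}^\Omega_n$ for every stack $\pi$, and $S\approx T$ if
$S\sqsubseteq T\sqsubseteq S$. If $T\leadsto T'$ then $T\approx T'$.

We define when a judgement over $\Omega$ is \emph{valid}. We call it \emph{true} if it is
valid and also derivable with $\Omega\vdash_n$. An \emph{argument for $X{:}J$} is an
$\Omega$-type $R$ such that $R:\cas{J}{X}{R}$ is true.
\begin{itemize}
\item $S\le T$ is valid if $S\sqsubseteq T$.
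\item $T:L\iv U$ is valid if $L\sqsubseteq T\sqsubseteq U$.
\item $T:\Pi(X{:}J)K$ is valid if $T\,R:\cas{K}{X}{R}$ is valid for every argument $R$ for
  $X{:}J$.
\item $K\le K'$ is valid if $T:K'$ is valid whenever $T:K$ is true.
\item $K\ok$ is valid if $\low(K):K$ is valid.
\end{itemize}
Validity of $T:K$ is defined by recursion on the \emph{size} of $K$, where $|L\iv U|=0$ and
$|\Pi(X{:}J)K|=|J|+|K|+1$. Substitution preserves size. A substitution $\sigma$ from $\Delta$
to $\Omega$ is \emph{good} if $X\sigma:J\sigma$ is true for each $X{:}J\in\Delta$.

The main obstacle is \rn{S-App}. Its operands may be copied into member bounds, or may
themselves be applied any number of times. The next lemma deals with both possibilities. It
is proved within an induction on $n$, and assumes the induction hypothesis
\begin{equation}
\tag{$\mathrm H_n$}
\text{for all }k<n,\quad\varepsilon\vdash_kS\le T\quad\text{implies}\quad
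\sem S_k\subseteq\sem T_k\ \text{ and }\ \E_k(S)\subseteq\E_k(T).
\end{equation}

\begin{lemma}[Replacement]
\label{lem:rep}
Assume $(\mathrm H_n)$, and let $S\equiv S'$ be true at $n$ and $\Omega$. Let $C$ be a type
and $K$ a kind over $\Omega,Z{:}*$.
\begin{enumerate}
\item $\cas{C}{Z}{S}\approx\cas{C}{Z}{S'}$.
\item $\cas{(C:K)}{Z}{S}$ is valid if and only if $\cas{(C:K)}{Z}{S'}$ is valid.
\end{enumerate}
\end{lemma}

\begin{theorem}[Tight judgements are true]
\label{thm:tight}
If $\Delta\vdash_n\J$ and $\sigma$ is a good substitution from $\Delta$ to $\Omega$ at $n$,
then $\J\sigma$ is true at $n$ and $\Omega$. In particular, $(\mathrm H_n)$ holds for all $n$.
\end{theorem}

Rule \rn{K-Sel} can be used under operator parameters. To interpret it there, we need the
theorem for the identity substitution of a non-empty world. Call $\Omega$
\emph{$n$-consistent} if $\Delta,X{:}*\vdash_nJ\ok$ whenever $\Omega=\Delta,X{:}J,\Delta'$. A
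variable has the same values as its lower bound, so in a consistent world it respects both of
its bounds.

\begin{corollary}[Subtyping is inclusion]
\label{cor:incl}
If $\Omega$ is $n$-consistent and $\Omega\vdash_nS\le T$, then
$\sem S^\Omega_n\subseteq\sem T^\Omega_n$.
\end{corollary}

The corollary takes the place of transitivity elimination. If an object reaches the type
$\{A:K\}$ through any chain of tight subtyping steps, it yields a tight derivation of
$v(A):K$.

\section{Type safety}
\label{sec:safety}

Let $\Omega$ be $n$-consistent. An \emph{environment for $\Gamma$ at $(n,\Omega)$} is a
substitution $\gamma$ of values for the term variables of $\Gamma$, and of $\Omega$-types for
its type variables, such that
\begin{itemize}
\item for each $x{:}T\in\Gamma$, the type $T\gamma$ is closed and $x\gamma\in\sem{T\gamma}_n$;
\item for each $X{:}J\in\Gamma$, we have $\Omega\vdash_nX\gamma:J\gamma$.
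\end{itemize}

\begin{lemma}[Fundamental lemma]
\label{lem:fund}
Let $\Omega$ be $n$-consistent and $\gamma$ an environment for $\Gamma$ at $(n,\Omega)$.
\begin{enumerate}
\item If $\Gamma\vdash\J$, then $\Omega\vdash_n\J\gamma$.
\item If $\Gamma\vdash x:T$, then $x\gamma\in\sem{T\gamma}^\Omega_n$.
\item If $\Gamma\vdash t:T$ and $\Omega=\varepsilon$, then $t\gamma\in\E_n(T\gamma)$.
\end{enumerate}
\end{lemma}

The proof explains why assumptions are treated differently in different rules. The assumption
of \rn{S-All} is interpreted at a smaller index, so it may be absurd. The assumption of
\rn{Sk-Fun} is interpreted at the same index, and the boxed premise keeps the world
consistent.

\begin{theorem}[Type safety]
\label{thm:safety}
If $\varepsilon\vdash t:T$ in HDOT and $t\mapsto^*t'$, then $t'$ is not stuck. If $t'$ is a
value, then $t'\in\sem T_n$ for every $n$.
\end{theorem}

\section{Related work}
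\label{sec:related}

Our starting point is the problem studied in \cite{Hut10,PG26}: reasoning about higher-order
subtyping when types do not normalise. Rule \rn{S-App} and the absence of a separate class of
operators come from PSS. Observing a type under a stack is close in spirit to MPSS. Our
theorem concerns the programs that these types classify. It makes no claim about the
conjecture of \cite{PG26}, which concerns the well-formedness of MPSS terms. Carneiro et al.\
\cite{CCFLMW26} obtain inversion principles without normalisation for dependent type theory,
using domain theory.

The closest calculus of operators is $\Fi$ \cite{SG21}, from which we take interval kinds and
dependent operator kinds. HDOT does not contain all of $\Fi$: it requires consistent domains,
and its equality of operators is not relative to a kind. Theorem~\ref{thm:unsafe} shows why
the direct combination fails on both points. It does not affect the safety theorem of $\Fi$
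itself, which has no recursive objects.

Syntactic safety proofs for DOT appear in \cite{AGORS16,RA16,RKHL17}, and extensions in
\cite{RL19,Mar23}. None has type operators. Our tight judgements adapt the tight subtyping of
\cite{AGORS16,RKHL17}. Wang and Rompf \cite{WR17} give a logical relation for a normalising
fragment. Giarrusso et al.\ \cite{GSTBK20} apply step-indexing \cite{AM01} to guarded DOT,
where a modality protects type members and which supports recursive subtyping. As far as we
know, the experiments with higher kinds that accompany their development are also guarded.
Our model validates the unguarded rules, because the clause for members refers to derivations
at the same index.

Cretin and R\'emy \cite{CR14} allow erasable abstraction over a constraint only when the
constraint is coherent. Our boxed premise is a condition of the same nature. The proof of
Lemma~\ref{lem:rep} follows the pattern of Milner's context lemma \cite{Mil77}. Amin and Tate
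\cite{AT16} break Java and Scala by using \texttt{null} as a witness for absurd bounds. Our
counterexamples use no null or uninitialised value.

\section{Future work}

HDOT selects types from variables only. Extending the model to the paths and singleton types
of \cite{RL19}, to the restricted recursive subtyping of \cite{RA16}, and to mutable state
would bring it closer to Scala and to the module calculus of \cite{HutThesis}. Equality of
operators at a kind may be safe if the body of a self type is checked under weaker
assumptions. We have not mechanised the proofs. Nor have we tested whether a Scala compiler,
whose subtyping algorithm is incomplete, accepts versions of the counterexamples.

\section{Conclusion}
\label{sec:conclusion}

Higher-order subtyping can be combined safely with the recursive objects and bounded type
members of DOT, even when types do not normalise. The danger lies in assumptions that a
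subtyping derivation both introduces and discharges, since no evaluation step separates the
two. Three natural rules of this form admit Curry's paradox. HDOT assumes only consistent
bounds at those points, and it is type-safe.

\begin{thebibliography}{99}
\bibitem{AGORS16} N. Amin, S. Gr\"utter, M. Odersky, T. Rompf, and S. Stucki. The essence of
dependent object types. In \emph{A List of Successes That Can Change the World}, LNCS 9600, 2016.
\bibitem{AT16} N. Amin and R. Tate. Java and Scala's type systems are unsound: the existential
crisis of null pointers. In \emph{OOPSLA}, 2016.
\bibitem{AM01} A. W. Appel and D. McAllester. An indexed model of recursive types for
foundational proof-carrying code. \emph{ACM TOPLAS} 23(5), 2001.
\bibitem{CCFLMW26} M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand,
P.-A. Melli\`es, and S. Weirich. Definitional inversion, without normalisation.
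arXiv:2607.13662, 2026.
\bibitem{CG03} A. Compagnoni and H. Goguen. Typed operational semantics for higher-order
subtyping. \emph{Information and Computation} 184(2), 2003.
\bibitem{CR14} J. Cretin and D. R\'emy. System F with coercion constraints. In
\emph{CSL-LICS}, 2014.
\bibitem{GSTBK20} P. G. Giarrusso, L. Stefanesco, A. Timany, L. Birkedal, and R. Krebbers.
Scala step-by-step: soundness for DOT with step-indexed logical relations in Iris.
\emph{PACMPL} 4(ICFP), 2020.
\bibitem{HutThesis} D. Hutchins. \emph{Pure Subtype Systems: A Type Theory for Extensible
Software}. PhD thesis, University of Edinburgh, 2009.
\bibitem{Hut10} D. Hutchins. Pure subtype systems. In \emph{POPL}, 2010.
\bibitem{Mar23} G. Martres. Type-preserving compilation of class-based languages.
arXiv:2307.05557, 2023.
\bibitem{Mil77} R. Milner. Fully abstract models of typed $\lambda$-calculi.
\emph{Theoretical Computer Science} 4(1), 1977.
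\bibitem{OMP16} M. Odersky, G. Martres, and D. Petrashko. Implementing higher-kinded types in
Dotty. In \emph{Scala Symposium}, 2016.
\bibitem{PG26} V. Pasquale and \'A. Garc\'ia-P\'erez. Towards the type safety of Pure Subtype
Systems. In \emph{CSL}, LIPIcs 363, 2026. Full version: arXiv:2407.13882.
\bibitem{Pie97} B. C. Pierce. Intersection types and bounded polymorphism.
\emph{Mathematical Structures in Computer Science} 7(2), 1997.
\bibitem{PS97} B. C. Pierce and M. Steffen. Higher-order subtyping.
\emph{Theoretical Computer Science} 176, 1997.
\bibitem{RKHL17} M. Rapoport, I. Kabir, P. He, and O. Lhot\'ak. A simple soundness proof for
dependent object types. \emph{PACMPL} 1(OOPSLA), 2017.
\bibitem{RL19} M. Rapoport and O. Lhot\'ak. A path to DOT: formalizing fully path-dependent
types. \emph{PACMPL} 3(OOPSLA), 2019.
\bibitem{RA16} T. Rompf and N. Amin. Type soundness for dependent object types (DOT). In
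\emph{OOPSLA}, 2016.
\bibitem{SG21} S. Stucki and P. G. Giarrusso. A theory of higher-order subtyping with type
intervals. \emph{PACMPL} 5(ICFP), 2021. Extended version: arXiv:2107.01883.
\bibitem{WR17} F. Wang and T. Rompf. Towards strong normalization for dependent object types
(DOT). In \emph{ECOOP}, 2017.
\end{thebibliography}

\appendix

\section{Proofs of the main statements}

The structural lemmas used below are proved in Appendix~\ref{app:aux}, independently of this
section.

\medskip\noindent\textsc{Proposition~\ref{prop:pss} (Bounded operators).}
\begin{proof}
If $R\le S$ then $R\wedge S\equiv R$. By \rn{S-Bet} and Lemma~\ref{lem:cong},
\[(\lambda X{\le}S.T)\,R\equiv\cas{T}{X}{R\wedge S}\equiv\cas{T}{X}{R}.\]
For the second rule, $\Gamma,X{:}*\vdash X\wedge S:\bot\iv S$. So Lemma~\ref{lem:source} gives
$\Gamma,X{:}*\vdash\cas{T}{X}{X\wedge S}\le\cas{T'}{X}{X\wedge S}$. In the same context
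$X\wedge S\equiv X\wedge S'$, so by Lemma~\ref{lem:cong} the right-hand side is equivalent to
$\cas{T'}{X}{X\wedge S'}$. Conclude by \rn{S-Trs} and \rn{S-Fun}.
\end{proof}

\noindent\textsc{Theorem~\ref{thm:unsafe} (Unsafe extensions).}
\begin{proof}
In each case $d$ consists of type definitions. Let $D$ be obtained from $d$ by replacing each
$\{A=T\}$ with $\{A:T\iv T\}$. Then $\nu(z{:}D)d$ has type $\mu(z{:}D)$. Let
$\Gamma=z{:}\mu(z{:}D)$. By \rn{T-Unp}, $\Gamma\vdash z:D$, so each selection from $z$ is
equivalent to its definition.

It suffices to derive $\Gamma\vdash\top\le\bot$. Then $z$ has every type, including
$\forall(x{:}\top)\top$, and $\letin{z}{\nu(z{:}D)d}{z\,z}$ has type $\top$. This term
evaluates in one step to an object applied to itself, which is stuck.

\begin{description}
\item[Extension 1.] Put $J=z.P\iv z.Q$, $K_1=\Pi(X{:}J)\,\top\iv\top$ and
$K_2=\Pi(X{:}J)\,\top\iv\bot$, and take
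\[d=\{P=\{A:K_1\}\}\wedge\{Q=\{A:K_2\}\}\wedge\{A=\lambda X.\top\}.\]
By \rn{K-Fun}, $\lambda X.\top$ has kind $\Pi(X{:}*)\,\top\iv\top$, which is a subkind of $K_1$
by the unrestricted rule. So $z:\{A:K_1\}$ by \rn{Sk-Sng} and \rn{S-Typ}, and hence $z:z.P$.

Suppose that $S:J$ holds in an extension of $\Gamma$. There $z.P\le S\le z.Q$, so
$z:\{A:K_2\}$. By \rn{K-Sel} and \rn{K-App}, $z.A\,S:\top\iv\bot$. Thus $\top\le\bot$ holds in
that extension.

Use this first in $\Gamma,X{:}J$ with $S=X$. By \rn{Sk-Int},
$\Gamma,X{:}J\vdash\top\iv\top\le\top\iv\bot$. The unrestricted rule gives
$\Gamma\vdash K_1\le K_2$. Hence $\Gamma\vdash z.P\le z.Q$ and $\Gamma\vdash z.P:J$. Using the
observation again, in $\Gamma$ with $S=z.P$, gives $\Gamma\vdash\top\le\bot$.

\item[Extensions 2 and 3.] Put $R=\{A:z.P\iv z.Q\}$ and take
\[d=\{P=\mu(y{:}R\wedge\top)\}\wedge\{Q=\mu(y{:}R\wedge\bot)\}\wedge\{A=z.P\}.\]
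We claim:
\begin{equation}
\tag{$\dagger$}
\text{if a variable has type $R$ in an extension of $\Gamma$, then $\top\le\bot$ holds there.}
\end{equation}
Indeed, let $x:R$. By \rn{T-Pck}, $x:\mu(y{:}R\wedge\top)$, and
\[\mu(y{:}R\wedge\top)\le z.P\le x.A\le z.Q\le\mu(y{:}R\wedge\bot).\]
By \rn{T-Unp} and \rn{T-Sub}, $x:\bot$. So $x:\{A:\top\iv\bot\}$ and $\top\le x.A\le\bot$.

It now suffices to derive $\Gamma\vdash z.P\le z.Q$. Then $z:\{A:z.P\iv z.P\}\le R$, and
$(\dagger)$ applies to $z$ in $\Gamma$.

For Extension 2, $(\dagger)$ gives
$\Gamma,y{:}R\wedge\top\vdash R\wedge\top\le R\wedge\bot$, and the new rule yields
$z.P\le z.Q$. Every other step is a step of DOT.

For Extension 3, take $J=\bot\iv\bot$, $S=\lambda X.X$, $S'=\lambda X.\bot$ and
$T=\mu(y{:}R\wedge F\,\top)$. The kind $J$ is consistent, and $S\,X\equiv S'\,X$ under
$X{:}J$. In the context of the only occurrence of $F$, the variable $y$ has type $R$. So
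$\top:J$ holds there by $(\dagger)$. The new rule gives
$\mu(y{:}R\wedge S\,\top)\equiv\mu(y{:}R\wedge S'\,\top)$. By \rn{S-Bet} and
Lemma~\ref{lem:cong}, these types are equivalent to $z.P$ and $z.Q$ respectively.\qedhere
\end{description}
\end{proof}

\noindent\textsc{Lemma~\ref{lem:rep} (Replacement).}
\begin{proof}
Write $C[S]$ for $\cas{C}{Z}{S}$. Values are closed, so $Z$ does not occur inside them.

\emph{Part 1.} The hypothesis is symmetric, and a stack can be made part of $C$. It therefore
suffices to show that $v\in\sem{C[S]}^\Omega_n$ implies $v\in\sem{C[S']}^\Omega_n$. We use
induction on the derivation of the membership, for all $C$ at once. Write $C=C_0\pi$, where
$C_0$ is not an application and $\pi$ may contain $Z$.

Suppose first that $C_0\ne Z$. Then $C[S]$ and $C[S']$ match the same clause.
\begin{description}
\item[Case $\top$.] Immediate.
\item[Cases $\wedge$ and $\vee$.] Let $C_1$ and $C_2$ be the components of $C_0$. Apply the
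  induction hypothesis to each premise, with $C_1\pi$ or $C_2\pi$.
\item[Case of a head step.] The step can be performed on $C$ itself. It gives a type $C'$ with
  $C[S]\leadsto C'[S]$ and $C[S']\leadsto C'[S']$. Apply the induction hypothesis with $C'$.
\item[Case $C=\mu(x{:}C_1)$.] Apply the induction hypothesis with $\cas{C_1}{x}{v}$.
\item[Case $C=\{A:K\}$.] We have $\Omega\vdash_nv(A):K[S]$ and $\Omega\vdash_nS\equiv S'$.
  Rule \rn{K-Rep} gives $\Omega\vdash_nv(A):K[S']$.
\item[Cases $C=\{a:C_1\}$ and $C=\forall(x{:}C_1)C_2$.] Let $k<n$ and
  $\tau:\Omega\to_k\varepsilon$. By Lemma~\ref{lem:struct},
  $\varepsilon\vdash_kS\tau\equiv S'\tau$. Let $C'$ have no free variable other than $Z$. By
  Lemma~\ref{lem:cong} and $(\mathrm H_n)$, the types $C'[S\tau]$ and $C'[S'\tau]$ have the
  same sets $\sem\cdot_k$ and $\E_k(\cdot)$. Take $C'=C_1\tau$, and for functions also
  $C'=\cas{C_2\tau}{x}{w}$ for each value $w$. The clause then imposes the same condition on
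  $v$ for $C[S]$ as for $C[S']$.
\end{description}
Now suppose that $C_0=Z$. Then $C[S]=C'[S]$ for $C'=S\pi$, and the head of $C'$ is not $Z$.
The cases above, applied to the same derivation with $C'$, give
$v\in\sem{S\,(\pi[S'])}^\Omega_n$. Since $S\sqsubseteq S'$, we obtain
$v\in\sem{S'\,(\pi[S'])}^\Omega_n=\sem{C[S']}^\Omega_n$.

\emph{Part 2.} We use induction on $|K|$. For an interval, apply Part 1 to $C$ and to both
bounds. Let $K=\Pi(X{:}J)K_1$, and suppose that $(C:K)[S]$ is valid. Let $R$ be an argument for
$X{:}J[S']$, so that $(R:\cas{J}{X}{R})[S']$ is true. Then $(R:\cas{J}{X}{R})[S]$ is derivable
by \rn{K-Rep} and valid by the induction hypothesis. So $R$ is an argument for $X{:}J[S]$, and
$(C\,R:\cas{K_1}{X}{R})[S]$ is valid. By the induction hypothesis,
$(C\,R:\cas{K_1}{X}{R})[S']$ is valid, as required. The converse is symmetric.
\end{proof}

\noindent\textsc{Theorem~\ref{thm:tight} (Tight judgements are true).}
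\begin{proof}
We use strong induction on $n$. Suppose that $k<n$ and $\varepsilon\vdash_kS\le T$. By
Lemma~\ref{lem:struct}, $\varepsilon\vdash_jS\le T$ for all $j\le k$. The empty substitution is
good, so the induction hypothesis gives $\sem S_j\subseteq\sem T_j$ for all $j\le k$. This
proves $(\mathrm H_n)$, and Lemma~\ref{lem:rep} is available.

Fix $\Omega$. A good $\sigma$ satisfies $\sigma:\Delta\to_n\Omega$, so $\J\sigma$ is derivable
by Lemma~\ref{lem:struct}. We prove its validity by an inner induction on the derivation of
$\Delta\vdash_n\J$, for all good $\sigma$.

If $R$ is an argument for $X{:}J\sigma$, then the extension $\sigma_R$ of $\sigma$ by
$X\mapsto R$ is good for $\Delta,X{:}J$. Every $\Omega$-type is an argument for $X{:}*$. When
comparing member, field, function or $\mu$ types, we need only consider the empty stack.
\begin{description}
\item[Rules \rn{S-Rfl}, \rn{S-Trs} and the lattice rules.] The relation $\sqsubseteq$ is a
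  preorder. Under each stack, $\top$, $\bot$, $\wedge$ and $\vee$ denote the set of all values,
  the empty set, intersection and union.
\item[Rules \rn{S-Bet} and \rn{R-Sel}.] The two sides are related by a head step.
\item[Rule \rn{S-Eta}.] Under the empty stack neither side has values. Under a stack $R\,\pi$
  both sides have the values of $T\sigma\,R\,\pi$.
\item[Rule \rn{S-Fun}.] Under the empty stack the left side has no values. Under a stack
  $R\,\pi$, take a head step on both sides and use the induction hypothesis with $\sigma_R$.
\item[Rule \rn{S-App}.] By the induction hypothesis, $T\sigma\sqsubseteq T'\sigma$ and
  $S\sigma\equiv S'\sigma$ is true. Hence
  $T\sigma\,(S\sigma)\sqsubseteq T'\sigma\,(S\sigma)\approx T'\sigma\,(S'\sigma)$, where the last
  step is Lemma~\ref{lem:rep}(1).
\item[Rule \rn{S-Typ}.] From $\Omega\vdash_nv(A):K\sigma$ and
  $\Omega\vdash_nK\sigma\le K'\sigma$, rule \rn{K-Sub} gives $\Omega\vdash_nv(A):K'\sigma$.
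\item[Rule \rn{S-Fld}.] For $k<n$ and $\tau:\Omega\to_k\varepsilon$, Lemma~\ref{lem:struct}
  gives $\varepsilon\vdash_kS\sigma\tau\le T\sigma\tau$. Apply $(\mathrm H_n)$.
\item[Rule \rn{R-All}.] Let $\lambda(x{:}R)t$ be a value of the left side. Let $k<n$,
  $\tau:\Omega\to_k\varepsilon$ and $w\in\sem{S'\sigma\tau}_k$. By Lemma~\ref{lem:struct},
  $\sigma\tau:\Delta\to_k\varepsilon$, so the condition of the rule applies to $\sigma\tau$.
  With $(\mathrm H_n)$ it gives first $w\in\sem{S\sigma\tau}_k$, and then
  $\cas{t}{x}{w}\in\E_k(\cas{T\sigma\tau}{x}{w})\subseteq\E_k(\cas{T'\sigma\tau}{x}{w})$.
\item[Rule \rn{R-Rec}.] Given a value $v$ of the left side, use the induction hypothesis for the
  premise indexed by $v$.
\item[Rule \rn{K-Var}.] This holds because $\sigma$ is good.
\item[Rules \rn{K-Int}, \rn{K-Bnd}, \rn{Sk-Int} and \rn{Ok-Int}.] These follow from the
  definition of validity at an interval, since $\sqsubseteq$ is a preorder.
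\item[Rules \rn{K-Sub} and \rn{K-App}.] By the induction hypothesis both premises are true. The
  conclusion is then an instance of the definition of validity for subkinding, or for an
  operator kind, respectively.
\item[Rule \rn{K-Rep}.] Apply Lemma~\ref{lem:rep}(2).
\item[Rule \rn{K-Fun}.] For an argument $R$ for $X{:}J\sigma$, the induction hypothesis for the
  second premise says that $T\sigma\,R:K\sigma_R$ is valid.
\item[Rule \rn{Sk-Sng}.] If $R:T\sigma\iv T\sigma$ is true, then $R\approx T\sigma$. As
  $T\sigma:K\sigma$ is valid, so is $R:K\sigma$, by Lemma~\ref{lem:inv}.
\item[Rule \rn{Sk-Fun}.] Let $T:(\Pi(X{:}J)K)\sigma$ be true, and let $R$ be an argument for
  $X{:}J'\sigma$. By the induction hypothesis for the second premise with $\sigma_R$, the type
  $R$ is also an argument for $X{:}J\sigma$. So $T\,R:K\sigma_R$ is valid, and it is derivable
  by \rn{K-App}. By the induction hypothesis for the third premise, $T\,R:K'\sigma_R$ is valid.
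\item[Rule \rn{Ok-Fun}.] Let $R$ be an argument for $X{:}J\sigma$. By the induction hypothesis
  for the second premise, $\low(K\sigma_R):K\sigma_R$ is valid. Since $\low$ commutes with
  substitution, $\low((\Pi(X{:}J)K)\sigma)\,R\leadsto\low(K\sigma_R)$. Conclude by
  Lemma~\ref{lem:inv}.\qedhere
\end{description}
\end{proof}

\noindent\textsc{Corollary~\ref{cor:incl} (Subtyping is inclusion).}
\begin{proof}
We show by induction on the prefixes $\Delta$ of $\Omega$ that the identity is a good
substitution from $\Delta$ to $\Omega$. This is trivial for the empty prefix.

Assume it for $\Delta$, and let $X{:}J$ be the next binding. As $X:*$ is true, the identity is
also good from $\Delta,X{:}*$ to $\Omega$. By consistency, $\Delta,X{:}*\vdash_nJ\ok$. So
$\low(J):J$ is valid by Theorem~\ref{thm:tight}. In $\Omega$ we have $X\leadsto\low(J)$, and
therefore $X:J$ is valid by Lemma~\ref{lem:inv}. It is derivable by \rn{K-Var}, so it is true.

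Finally, apply Theorem~\ref{thm:tight} to $\Omega\vdash_nS\le T$ with the identity, and take
the empty stack.
\end{proof}

\noindent\textsc{Lemma~\ref{lem:fund} (Fundamental lemma).}
\begin{proof}
We prove the three parts together by induction on the derivation, for all $n$, $\Omega$ and
$\gamma$. Lemmas~\ref{lem:struct} and~\ref{lem:closed} give two facts about environments.
\begin{description}
\item[(E1)] $\gamma$ is an environment at $(n,\Omega')$ for every $n$-consistent extension
  $\Omega'$ of $\Omega$.
\item[(E2)] If $k\le n$ and $\tau:\Omega\to_k\varepsilon$, then $\gamma\tau$ is an environment
  at $(k,\varepsilon)$.
\end{description}

\emph{Part 1.}
\begin{description}
\item[Rules of Figure~\ref{fig:static}.] We apply the induction hypothesis to the premises and
  then use the same rule in the tight system. It remains to supply environments for premises
  that extend the context.

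  For a premise in $\Gamma,X{:}*$, extend $\gamma$ by $X\mapsto X$ and use the world
  $\Omega,X{:}*$. It is $n$-consistent by \rn{Ok-Int}.

  A premise in $\Gamma,X{:}J$ in \rn{K-Fun}, \rn{Sk-Fun} or \rn{Ok-Fun} comes with the boxed
  premise for that kind. The induction hypothesis for the boxed premise gives
  $\Omega,X{:}*\vdash_nJ\gamma\ok$. So the world $\Omega,X{:}J\gamma$ is $n$-consistent, and we
  again extend $\gamma$ by $X\mapsto X$. In both cases the extension is an environment, by (E1)
  and \rn{K-Var}.
\item[Rule \rn{K-Sel}.] Let $v=x\gamma$. Part 2 for the premise gives
  $\Omega\vdash_nv(A):K\gamma$. Rules \rn{R-Sel} and \rn{K-Rep} give
  $\Omega\vdash_nv.A:K\gamma$.
\item[Rule \rn{S-Rec}.] For every value $v$, the extension of $\gamma$ by $x\mapsto v$ is an
  environment for $\Gamma,x{:}\top$. The induction hypothesis gives the premises of \rn{R-Rec}.
\item[Rule \rn{S-All}.] Let $k<n$ and $\tau:\Omega\to_k\varepsilon$. By (E2), $\gamma\tau$ is an
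  environment for $\Gamma$ at $(k,\varepsilon)$. For $w\in\sem{S'\gamma\tau}_k$, its extension by
  $x\mapsto w$ is one for $\Gamma,x{:}S'$. The two induction hypotheses give the condition of
  \rn{R-All}.
\end{description}

\emph{Part 2.} Five rules can type a variable. Rule \rn{T-Var} follows from
Lemma~\ref{lem:closed}. Rules \rn{T-Pck}, \rn{T-Unp} and \rn{T-And} follow from the clauses for
$\mu$ and $\wedge$. Rule \rn{T-Sub} follows from the induction hypotheses and
Corollary~\ref{cor:incl}.

\emph{Part 3.} Here $\Omega=\varepsilon$, and by (E2) $\gamma$ is an environment at every
$k\le n$. A value lies in $\E_n(T)$ exactly when it lies in $\sem T_n$, so Part 2 covers the case
where $t$ is a variable. By determinism, if $u\mapsto u'$ and either $n=0$ or
$u'\in\E_{n-1}(T)$, then $u\in\E_n(T)$.
\begin{description}
\item[Rule \rn{T-Sub}.] Use the induction hypotheses and $(\mathrm H_{n+1})$.
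\item[Rule \rn{T-Fun}.] For $k<n$ and $w\in\sem{S\gamma}_k$, apply the induction hypothesis at
  $k$ to $\gamma$ extended by $x\mapsto w$. This is the clause for function types.
\item[Rule \rn{T-App}.] By Part 2, $x\gamma$ is an abstraction $\lambda(z{:}R)u$ in
  $\sem{(\forall(z{:}S)T)\gamma}_n$, and $w=y\gamma$ is in $\sem{S\gamma}_n$. The application
  steps to $\cas{u}{z}{w}$. If $n>0$, then $w\in\sem{S\gamma}_{n-1}$ by Lemma~\ref{lem:closed},
  and so $\cas{u}{z}{w}\in\E_{n-1}(\cas{T\gamma}{z}{w})$.
\item[Rule \rn{T-Fld}.] By Part 2, $v=x\gamma$ is in $\sem{\{a:T\gamma\}}_n$. So $v.a$ steps to
  $v(a)$, which lies in $\E_{n-1}(T\gamma)$ if $n>0$.
\item[Rule \rn{T-Let}.] Suppose that the term reaches an irreducible $t'$ in $j\le n$ steps. Then
  $t\gamma$ reaches an irreducible term in some $i\le j$ steps. By the induction hypothesis, that
  term is a value $w\in\sem{T\gamma}_{n-i}$. Hence $i<j$, and $\cas{u\gamma}{x}{w}$ reaches $t'$
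  in $j-i-1$ steps. The extension of $\gamma$ by $x\mapsto w$ is an environment at $n-i-1$. The
  induction hypothesis for $u$ shows that $t'$ is a value in $\sem{U\gamma}_{n-j}$.
\item[Rule \rn{T-New}.] Let $v=(\nu(x{:}T)d)\gamma$, and let $\gamma'$ extend $\gamma$ by
  $x\mapsto v$. We prove $v\in\sem{T\gamma'}_m$ for all $m\le n$ by strong induction on $m$. The
  type $T$ is an intersection with one component for each definition in $d$.

  For $\{A=S\}$ we have $v(A)=S\gamma'$, and
  $\varepsilon\vdash_mS\gamma':S\gamma'\iv S\gamma'$ holds by \rn{S-Rfl} and \rn{K-Int}.

  For $\{a=u\}$ there is a subderivation of $\Gamma,x{:}T\vdash u:U$. If $k<m$, then $\gamma'$
  is an environment for $\Gamma,x{:}T$ at $k$, by the induction on $m$. The main induction
  hypothesis gives $v(a)=u\gamma'\in\E_k(U\gamma')$. So $v\in\sem{\{a:U\gamma'\}}_m$.

  The case $m=n$ gives $v\in\sem{(\mu(x{:}T))\gamma}_n$.\qedhere
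\end{description}
\end{proof}

\noindent\textsc{Theorem~\ref{thm:safety} (Type safety).}
\begin{proof}
Let $t\mapsto^jt'$ with $t'$ irreducible, and let $n$ be arbitrary. Lemma~\ref{lem:fund}(3),
with the empty environment, gives $t\in\E_{j+n}(T)$. So $t'$ is a value in $\sem T_n$.
\end{proof}

\section{Auxiliary lemmas}
\label{app:aux}

\begin{lemma}[Congruence]
\label{lem:cong}
Both in HDOT and in the tight system, $S\equiv S'$ implies
$\cas{C}{Z}{S}\equiv\cas{C}{Z}{S'}$.
\end{lemma}
\begin{proof}
By \rn{S-Bet} and \rn{S-App},
$\cas{C}{Z}{S}\equiv(\lambda Z.C)\,S\equiv(\lambda Z.C)\,S'\equiv\cas{C}{Z}{S'}$.
\end{proof}

\begin{lemma}[Structural properties of tight judgements]
\label{lem:struct}
Let $\Delta\vdash_n\J$.
\begin{enumerate}
\item If $k\le n$, then $\Delta\vdash_k\J$.
\item If every binding of $\Delta$ is in $\Omega$, then $\Omega\vdash_n\J$.
\item If $\sigma:\Delta\to_n\Omega$, then $\Omega\vdash_n\J\sigma$.
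\end{enumerate}
Consequently, if $\sigma:\Delta\to_n\Omega$, $k\le n$ and $\tau:\Omega\to_k\varepsilon$, then
$\sigma\tau:\Delta\to_k\varepsilon$.
\end{lemma}
\begin{proof}
Part 1 is by induction on the derivation. Only \rn{R-All} depends on the index, and its
condition at $n$ implies its condition at $k$.

Part 2 is by induction on the derivation, with bound variables chosen fresh for $\Omega$. In the
case of \rn{R-All}, every $\tau:\Omega\to_k\varepsilon$ restricts to a substitution
$\Delta\to_k\varepsilon$.

The final claim follows from Part 1 and from Part 3 at index $k$. We prove Part 3 by strong
induction on $n$, and then on the derivation. Rule \rn{K-Var} is the hypothesis on $\sigma$.
Under a binder, $\sigma$ extends by $X\mapsto X$ to a substitution
$\Delta,X{:}J\to_n\Omega,X{:}J\sigma$, by Part 2 and \rn{K-Var}. For \rn{R-All}, let $k<n$ and
$\tau:\Omega\to_k\varepsilon$. The final claim at $k$ gives
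$\sigma\tau:\Delta\to_k\varepsilon$. The given condition for $\sigma\tau$ is the required
condition for $\tau$. Every other rule is closed under substitution, because values are closed
and $\sigma$ introduces no free term variables.
\end{proof}

\begin{lemma}[Closed types]
\label{lem:closed}
If $T$ is closed and $k\le n$, then $\sem T_n\subseteq\sem T^\Omega_k$ for every world $\Omega$.
\end{lemma}
\begin{proof}
By induction on the derivation of membership, in which all types are closed. The clause for type
members uses Lemma~\ref{lem:struct}(1,2). In the clauses for fields and functions, substitutions
act trivially, and each index below $k$ is below $n$. The other clauses follow from the induction
hypothesis.
\end{proof}

\begin{lemma}[Invariance of validity]
\label{lem:inv}
If $T\approx T'$ and $T:K$ is valid, then $T':K$ is valid.
\end{lemma}
\begin{proof}
By induction on $|K|$. For an interval, use transitivity of $\sqsubseteq$. For an operator kind,
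use that $T\approx T'$ implies $T\,R\approx T'\,R$.
\end{proof}

\begin{lemma}[Weakening and type substitution in HDOT]
\label{lem:source}
Every judgement of HDOT is preserved when bindings are added to its context. Moreover, let
$\sigma$ be a substitution for the type variables of $\Gamma$. Suppose that
$\Gamma'\vdash X\sigma:J\sigma$ for each $X{:}J\in\Gamma$, and that $x{:}T\sigma\in\Gamma'$ for
each $x{:}T\in\Gamma$. Then $\sigma$ maps judgements derivable in $\Gamma$ to judgements
derivable in $\Gamma'$.
\end{lemma}
\begin{proof}
Both claims are by induction on the derivation. Only \rn{K-Var} and \rn{T-Var} inspect the
context, and they are covered by the hypotheses. Under a binder, add the substituted binding to
$\Gamma'$, let $\sigma$ fix the bound variable, and use the first claim. All other rules are
closed under substitution.
\end{proof}

\end{document}
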